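# Nonlinear stability of an anisotropic cosmology with isotropic background radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro and Mena Marugán found a Bianchi type III universe in which a massless scalar field compensates the anisotropy of the curvature, so that the expansion has no shear and the microwave background is isotropic. Its stability has been established only among homogeneous models. We prove that the solution with dust and compact spatial sections is future stable under all sufficiently small perturbations, without any symmetry, for the full Einstein equations. The perturbed universes are future complete and approach a shear-free model of the same type at an explicit rate. Test radiation remains almost isotropic in them forever, and they include exact solutions with rotation. We also derive a sharp Friedmann inequality for initial data of any size and with any additional matter. It is saturated only by the geometry of the shear-free model.

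## I. INTRODUCTION

The isotropy of the cosmic microwave background (CMB) is the main evidence for the Friedmann-Robertson-Walker (FRW) description of the universe. The inference rests on the theorem of Ehlers, Geren, and Sachs [1], and it depends on the matter content, because an anisotropic stress can balance an anisotropic curvature [2]. Carneiro and Mena Marugán [3] realized this balance with ordinary matter. Their exact solution has spatial geometry $\mathbb H^2\times\mathbb R$ and contains dust, radiation, and a scalar field that is linear in the flat coordinate. It expands like an open FRW model, and its CMB is exactly isotropic. They also constructed approximate solutions with rotation.

Such a model is of physical interest only if the balance survives perturbations. Thorsrud [4] showed that it is the only shear-free, orthogonal homogeneous model with anisotropic curvature that is supported by perfect fluids and one free $p$-form field of positive energy. Thorsrud, Normann, and Pereira [5] proved that it is stable under homogeneous perturbations, for a nontilted fluid with $p/\rho\ge-1/3$. Inhomogeneous perturbations have been studied at linear order [6]. To our knowledge, no nonlinear result is available without homogeneity.

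We will prove future nonlinear stability with no symmetry assumption. The dust may be inhomogeneous, tilted, and rotating, and its background density need not be small. The spatial sections are compact, and the radiation is treated as a test gas of photons. We explain the second restriction in the conclusions.

The closest theorems concern the Milne universe, whose sections are Einstein manifolds. Its stability was proved by Andersson and Moncrief [7] in vacuum and by Fajman, Ofner, and Wyatt [8] with dust, and Wang and Yuan [9] treated it in a geodesic gauge. For the topology considered here, the vacuum results of Choquet-Bruhat and Moncrief [10] require a $U(1)$ symmetry. None of these applies to our problem, where the spatial metric is not Einstein and the scalar field remains as important as the curvature at all times.

Our proof borrows three ideas. These are Friedrich's comoving frame formulation of fluids [11], the use of an integrable family of limit geometries [7], and the interpolation between decaying low derivatives and growing high derivatives [12].

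We will also characterize the model nonperturbatively, now with gravitating radiation allowed. Among all initial data with the same volume and winding of the scalar field, it minimizes the maximum of $H^2-\varrho/3$, where $H$ is the Hubble rate and $\varrho$ is the density of the remaining matter. This is an analogue of the volume bound of Fischer and Moncrief [13], and we obtain it from an inequality of Stern [14].

Section II introduces the model and states the stability theorem. Section III analyzes the nearby spatial geometries, and Sec. IV controls high derivatives. These results are combined in Sec. V and applied to the perturbed cosmologies in Sec. VI. The Friedmann inequality is derived in Sec. VII, and we conclude in Sec. VIII. An appendix contains a spectral calculation.

## II. THE SHEAR-FREE SOLUTION AND ITS PERTURBATIONS

We set $8\pi G=c=1$. For a massless scalar field $\Phi$ and dust with density $\rho$ and velocity $u$, the field equations are

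$$R_{ab}=\partial_a\Phi\,\partial_b\Phi+\rho\left(u_au_b+\tfrac12g_{ab}\right),\qquad \Box\Phi=0,\qquad \nabla_uu=0,\qquad \nabla_a(\rho u^a)=0. \tag{2.1}$$

Let $\Sigma$ be a closed oriented surface with a metric $\sigma$ of Gauss curvature $-2$. On $M=\Sigma\times(\mathbb R/\ell\mathbb Z)$, put $\gamma=\sigma+dz^2$ and $\mathring\Phi=\sqrt2\,z$, so that

$$\mathrm{Ric}(\gamma)=d\mathring\Phi\otimes d\mathring\Phi-2\gamma .$$

The scalar field is thus an angular variable of period $\sqrt2\,\ell$. Up to constant rescalings, the solution of Ref. [3] is

$$ds^2=-dt^2+a^2(t)\gamma,\qquad \Phi=\mathring\Phi,\qquad \rho=\frac{D}{a^3},\qquad \dot a^2=1+\frac{D}{3a}+\frac{A^2}{3a^2}, \tag{2.2}$$

with $a(0)=0$. The last term is present when a radiation fluid of density $A^2/a^4$ is added to Eq. (2.1). Until Sec. VII we take $A=0$. For $D=0$ we have $a=t$, and we call this solution the cone.

Initial data on $M$ consist of the metric $\bar g$, the extrinsic curvature $K$, the field $\Phi$, its normal derivative $n\Phi$, the density $\rho\ge0$, and the tangential part $\bar u$ of the velocity. They are always assumed to be smooth and to satisfy the constraints, with $\Phi-\mathring\Phi$ single valued.

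Such data have a unique smooth local development. For dust this is Choquet-Bruhat's theorem, proved by writing the equations in wave coordinates as a Leray hyperbolic system [15]. The scalar field adds one wave equation with the same principal part as the metric, and it enters the other equations only through first derivatives, so the same proof applies.

We label each flow line by its point on the initial slice, and let $t-t_0$ be the proper time along it. Then $u=\partial_t$, and the geodesic equation says that the one-form $u_a$ is invariant under the flow. Hence

$$ds^2=-(dt+\alpha)^2+t^2h=t^2\left[-(d\tau+\nu)^2+h\right],\qquad \tau=\ln t,\qquad \nu=\alpha/t. \tag{2.3}$$

Here $h$ is a time-dependent metric on $M$, and $\alpha=-\bar u$ is a fixed one-form. The slices of constant $t$ are spacelike while $|\nu|_h<1$. The dust rotates wherever $d\alpha\neq0$.

From now on a prime denotes $\partial_\tau$. The symbols $d$, $\nabla$, $\Delta=\nabla^i\nabla_i$, and $\mathrm{div}$ refer to $(M,h)$, except in the spacetime identities of Sec. IV. We define

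$$k=\tfrac12h',\qquad \kappa=\mathrm{tr}_hk,\qquad p=\Phi',\qquad \mu=t^2\rho,\qquad S=\mathrm{Ric}(h)+2h-d\Phi\otimes d\Phi .$$

In the coordinates $(\tau,x^i)$, the Einstein and wave equations are smooth relations among $\mu$ and the derivatives of $(h,\Phi,\nu)$ up to second order, with no explicit dependence on $\tau$. For $\nu=0$ they are the usual equations in Gaussian coordinates. Therefore

$$k'+2k+S=\left(\tfrac12\mu-\kappa\right)h-\kappa k+2k\circ k+O(\nu), \tag{2.4}$$

$$p'+2p-\Delta\Phi=-\kappa p+O(\nu), \tag{2.5}$$

$$\kappa'+\kappa=-|k|^2-p^2-\tfrac12\mu+O(\nu), \tag{2.6}$$

$$\mathrm{div}\,k-d\kappa=p\,d\Phi+O(\nu). \tag{2.7}$$

Here $(k\circ k)_{ij}=k_{il}k^l{}_j$, and $O(\nu)$ denotes a smooth function of the above quantities that vanishes when $\nu$ and its first two derivatives do. We also have the exact relations

$$\nu'=-\nu,\qquad \mu'=-(1+\kappa)\mu. \tag{2.8}$$

Our main result is the following.

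**Theorem 1.** *Fix the solution (2.2) with $A=0$ and $D\ge0$, a time $t_0>0$, and an exponent*

$$0<\beta<\beta_*\equiv1-\mathrm{Re}\sqrt{1-4\pi^2/\ell^2}. \tag{2.9}$$

*There is an integer $s$ with the following property. For every $\zeta>0$ there is an $\varepsilon>0$ such that all data within $\varepsilon$ of those of (2.2) at $t_0$, in the Sobolev norm $H^{s+2}$, have a development (2.3) on $[t_0,\infty)\times M$. Moreover:*

*(i) The development is future timelike and null geodesically complete, and $\|t^2h/a^2-\gamma\|_{C^5}\le\zeta$ for all $t\geq t_0$.*

*(ii) One has $(h,\Phi)=(h_\infty,\Phi_\infty)+O(t^{-\beta})$ in $C^5$. Up to a diffeomorphism, the limit is $(\sigma_\infty+dz^2,\sqrt2\,z)$, where $\sigma_\infty$ has curvature $-2$ and $z$ has period $\ell$.*

*(iii) In the dust frame, uniformly on $M$, the Hubble rate satisfies $tH\to1$ and the total relative energy density satisfies $\Omega\to1/3$. The shear and the vorticity, divided by $H$, are $O(t^{-\beta})$ and $O(t^{-1})$, respectively.*

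*(iv) Let collisionless test radiation be a blackbody of uniform temperature $T_0$ in the dust frame at $t_0$. At every later event and in every direction, its temperature $T$ satisfies*

$$\left|\frac{a(t)\,T}{a(t_0)\,T_0}-1\right|\le\zeta .$$

## III. THE SPATIAL GEOMETRIES

Write $X=(h,\Phi)$, $\mathring X=(\gamma,\mathring\Phi)$, and

$$F(X)=(S,-\Delta\Phi).$$

The zeros of $F$ are the fixed points of a normalized Ricci-harmonic flow [16]. For a pair $w=(k,p)$, consisting of a symmetric tensor and a function, $X+w$ will mean $(h+2k,\Phi+p)$. Norms without a subscript are those of $L^2$.

The standard variation formulas for the Ricci tensor and the Laplacian give

$$DF_X\,w=Lw+2\mathcal DGw, \tag{3.1}$$

where

$$Lw=\Big(\Delta_Lk+4k+2p\,\nabla d\Phi,\ \ -\Delta p+2|d\Phi|^2p+2\langle k,\nabla d\Phi\rangle\Big),$$

$$Gw=\mathrm{div}\,k-\tfrac12d\,\mathrm{tr}\,k-p\,d\Phi,\qquad \mathcal D\xi=\big(\nabla_{(i}\xi_{j)},\ \langle\xi,d\Phi\rangle\big).$$

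Here $\Delta_L=-\Delta+\cdots$ is the Lichnerowicz Laplacian, and $\mathcal D\xi$ is the infinitesimal action of a diffeomorphism. The operator $L$ is elliptic and symmetric. A ring will indicate evaluation at $\mathring X$.

We show in the Appendix that $\mathring L\ge0$. Its kernel $\mathcal K$ consists of the pairs $(q,0)$ with $q$ a transverse traceless tensor on $\Sigma$. On the orthogonal complement of $\mathcal K$,

$$\mathring L\ \ge\ \lambda_1\equiv\min\{4,\,4\pi^2/\ell^2\}. \tag{3.2}$$

Let $P$ be the orthogonal projection onto $\mathcal K$. The zero modes could obstruct decay, so we need to know that they hardly contribute to $F$. We claim that, for $X$ near $\mathring X$ in $H^2$,

$$\|PF(X)\|\le C\,\|X-\mathring X\|_{H^2}\,\|F(X)\|, \tag{3.3}$$

and that every zero of $F$ near $\mathring X$ has the form given in Theorem 1(ii).

The Ricci identity gives

$$\mathring G\mathring{\mathcal D}\xi=\tfrac12\left(\Delta\xi-2\xi-\langle\xi,d\mathring\Phi\rangle\,d\mathring\Phi\right).$$

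This operator is elliptic and negative definite, so it is an isomorphism from $H^3$ to $H^1$. Since $\mathring G\mathcal K=0$, the space of $H^2$ pairs splits as

$$\mathring{\mathcal D}(H^3)\oplus\mathcal K\oplus\mathcal C,\qquad \mathcal C=\ker\mathring G\cap\mathcal K^\perp. \tag{3.4}$$

For $w\in\mathcal C$ we have $DF_{\mathring X}w=\mathring Lw$ and $\|w\|_{H^2}\le C\|\mathring Lw\|$.

For small $q\in\mathcal K$, let $\sigma_q$ be the metric of curvature $-2$ conformal to $\sigma+2q$. It depends smoothly on $q$. A transverse traceless variation does not change the curvature at first order, so $\sigma_q=\sigma+2q+O(q^2)$. For a small vector field $\xi\in H^3$, let $\Psi(\xi,q)$ be the pullback of $(\sigma_q+dz^2,\mathring\Phi)$ by the map $y\mapsto\exp^\gamma_y\xi(y)$. Then $F\circ\Psi=0$.

In three dimensions $H^2$ is an algebra, and the product of two $H^1$ functions is in $L^2$. Hence $\Psi$ is smooth with values in $H^2$, and $F$ is smooth from $H^2$ to $L^2$. The derivative of $\Psi$ at the origin is $(\xi,q)\mapsto\mathring{\mathcal D}\xi+q$. By Eq. (3.4) and the inverse function theorem, every $X$ near $\mathring X$ can be written as

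$$X=\Psi(\xi,q)+w,\qquad w\in\mathcal C,\qquad \|\Psi-\mathring X\|_{H^2}+\|w\|_{H^2}\le C\|X-\mathring X\|_{H^2}.$$

Integrating $DF$ along the segment from $\Psi$ to $X$, we obtain

$$\|F(X)-\mathring Lw\|\le C\|X-\mathring X\|_{H^2}\|w\|_{H^2}.$$

It follows that $\|w\|_{H^2}\le C\|F(X)\|$. In particular, $F(X)=0$ implies $X=\Psi(\xi,q)$. Since $P\mathring L=0$, Eq. (3.3) also follows, and the claim is proved.

Now fix $\lambda<\lambda_1$. Ellipticity and Eq. (3.2) give

$$\langle w,(\mathring L-\lambda)w\rangle\ge c_1\|w\|_{H^1}^2-C\|Pw\|^2$$

for all $w$, with $c_1>0$. The quadratic forms of $L-\lambda$ and $\mathring L-\lambda$, each taken with its own metric, differ by at most $C\|X-\mathring X\|_{C^2}\|w\|^2_{H^1}$. Taking $w=F(X)$ and using Eq. (3.3), we conclude that

$$\langle F,(L-\lambda)F\rangle_h\ge\tfrac12c_1\|F\|_{H^1}^2 \tag{3.5}$$

whenever $X$ is close enough to $\mathring X$ in $C^2$.

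## IV. THE HYPERBOLIC SYSTEM

Equations (2.4)–(2.8) describe the decay well, but they lose derivatives. To control high derivatives we use a frame, as in Ref. [11].

Being an orientable three-manifold, $M$ has a global $\gamma$-orthonormal frame $\mathring E_I$, with $I=1,2,3$. We orthonormalize it with respect to $h(t_0)$, lift it to an orthonormal frame $e_I$ orthogonal to $e_0=u$, and parallel transport the result along $u$. Then

$$te_0=\partial_\tau,\qquad te_I=E_I-\nu_I\partial_\tau,$$

where $E_I$ is $h$-orthonormal and $\nu_I=\nu(E_I)$. Define $\Gamma_{Icd}=g(e_c,\nabla_{e_I}e_d)$ and $\Theta_{IJ}=\Gamma_{IJ0}$. Using $[e_0,e_I]=-\Theta_{IJ}e_J$ and Eq. (2.3), we find

$$t\Theta_{IJ}=\delta_{IJ}+k(E_I,E_J)-\tfrac12d\nu(E_I,E_J),\qquad E_I'=(\delta_{IJ}-t\Theta_{IJ})E_J. \tag{4.1}$$

Let $\Phi_a$ and $\Phi_{ab}$ be the frame components of the spacetime gradient and Hessian of $\Phi$. Then

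$$e_0\Gamma_{Icd}=R_{0Icd}-\Theta_{IJ}\Gamma_{Jcd},\qquad e_0\rho=-\Theta_{II}\rho,\qquad e_0\Phi_b=\Phi_{0b}. \tag{4.2}$$

We write $\simeq$ for equality up to polynomials in $\Gamma_{Icd}$, $\rho$, $\Phi_a$, $\Phi_{ab}$, and $R_{abcd}$. The Ricci identity and the wave equation give

$$e_0\Phi_{Ib}\simeq e_I\Phi_{0b},\qquad e_0\Phi_{0b}\simeq e_I\Phi_{Ib}. \tag{4.3}$$

Next, insert Eq. (2.1) in the identity $\nabla^aR_{aJcd}=\nabla_cR_{Jd}-\nabla_dR_{Jc}$. Since $u_J=0$, the only terms on the right that are not polynomial are $\frac12(g_{Jd}\,e_c\rho-g_{Jc}\,e_d\rho)$, and $e_0\rho\simeq0$. These terms are absorbed by defining

$$\mathcal E_{Jcd}=R_{0Jcd},\qquad \mathcal B_{IJcd}=R_{IJcd}-\tfrac12\rho\,(g_{Ic}g_{Jd}-g_{Id}g_{Jc}).$$

The contracted and uncontracted Bianchi identities then become

$$e_0\mathcal E_{Jcd}\simeq e_I\mathcal B_{IJcd},\qquad e_0\mathcal B_{IJcd}\simeq e_I\mathcal E_{Jcd}-e_J\mathcal E_{Icd}. \tag{4.4}$$

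For each fixed $b$, Eq. (4.3) is the wave equation in first-order form. For each fixed $(c,d)$, Eq. (4.4) has the form of the Maxwell evolution equations. No spatial derivative of $\rho$ remains.

Collect the dimensionless variables in

$$U=\big(E_I,\ \nu,\ \Phi-\mathring\Phi,\ \mu,\ t\Gamma_{Icd},\ t\Phi_a,\ t^2\Phi_{ab},\ t^2\mathcal E_{Jcd},\ t^2\mathcal B_{IJcd}\big),$$

treating all listed components as independent. We have shown that every solution of Eq. (2.1) satisfies an autonomous system

$$(1+\nu_IB^I)\,U'=B^IE_I(U)+Q(U), \tag{4.5}$$

with constant symmetric matrices $B^I$ and polynomial $Q$. The cone is a time-independent solution $\mathring U$. We put $V=U-\mathring U$.

Using the frame $\mathring E_I$, regard each block of Eq. (4.3) as a function and a one-form on $M$, and each block of Eq. (4.4) as a one-form and a two-form. Regard the other variables as functions. At $V=0$, the principal part of Eq. (4.5) is then made of the exterior derivative and its adjoint, whose coefficients are parallel. Thus, for small $V$,

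$$V'=\mathcal M^i(x,V)\mathring\nabla_iV+\mathcal Q(x,V),\qquad \mathring\nabla\mathcal M^i(x,0)=0,\qquad \mathcal Q(x,0)=0,$$

where $(1+\nu_IB^I)\mathcal M^i$ is symmetric.

Apply $\mathring\nabla^s$ to this equation. The Moser product and commutator inequalities [17] give

$$(\mathring\nabla^sV)'=\mathcal M^i\mathring\nabla_i\mathring\nabla^sV+\partial_V\mathcal Q(x,0)\,\mathring\nabla^sV+\mathcal R,$$

$$\|\mathcal R\|\le C_s\|V\|_{C^1}\|V\|_{H^s}+C_s\|V\|_{H^{s-1}} .$$

Derivatives of the background coefficients and commutators of $\mathring\nabla$ contribute only to the last term, because $\mathcal M^i(x,0)$ is parallel. The matrix $\partial_V\mathcal Q$ does not act on the derivative indices, so its norm does not depend on $s$.

Define the norm

$$N_s^2=\|V\|^2+\int\big\langle\mathring\nabla^sV,(1+\nu_IB^I)\mathring\nabla^sV\big\rangle\,dV_\gamma,$$

which is equivalent to $\|V\|_{H^s}^2$. We integrate by parts and use the interpolation inequality $C_s\|V\|_{H^{s-1}}\le\|\mathring\nabla^sV\|+C_s'\|V\|$. While $\|V\|_{C^1}$ is below a fixed small constant, this yields

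$$N_s'\le\big(c_0+C_s\|V\|_{C^1}\big)N_s+C_s\|V\|, \tag{4.6}$$

where **$c_0$ is independent of $s$**. Eliminating time derivatives with the equation, the Moser inequalities also give

$$\|\partial_\tau^jV\|_{H^{s-j}}\le C_s\|V\|_{H^s},\qquad j\le s. \tag{4.7}$$

Two consequences will be needed. First, the solution can be continued as long as $\|V\|_{C^1}$ stays small. Indeed, all derivatives then remain bounded on finite time intervals, so the solution induces smooth data on the final slice, which is spacelike.

Second, the same energy argument applies to the difference between $U$ and any background (2.2) on a compact time interval, with constants depending on that interval. The initial value of $U$ is a smooth function of the data and their first two spatial derivatives, by the Gauss and Codazzi relations and Eq. (2.1). Hence data that are $\varepsilon$-close to the background in $H^{s+2}$ yield, for small $\varepsilon$, a solution on the whole interval with $U$ within $C\varepsilon$ of its background value in $H^s$.

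## V. GLOBAL EVOLUTION NEAR THE CONE

Let $v=(k,p)$. For a time-dependent tensor $f$, let $|f|_j$ be the supremum over $M$, at fixed time, of all its space and time derivatives of order at most $j$. Since the system is autonomous, we may start at $\tau=0$.

We will prove that, for suitable $s$ and all sufficiently small $\eta$, the condition $\|V(0)\|_{H^s}\le\eta^2$ implies global existence and

$$|v|_5\le\eta\,e^{-\beta\tau}. \tag{5.1}$$

Choose exponents such that

$$\beta<\delta<\delta_1<\min\{\beta_*,2\beta\}.$$

By Eq. (2.9), $\delta_1<1$ and $\lambda\equiv2\delta-\delta^2<\lambda_1$. Next choose $s\ge16$ so large that $\theta=8/s$ satisfies

$$(1-\theta)\delta-\theta(c_0+1)\ge\beta. \tag{5.2}$$

This is possible because $c_0$ does not depend on $s$.

Both $X-\mathring X$ and $v$ are smooth functions of $(x,V)$ that vanish with $V$. Equations (4.6) and (4.7) therefore give $|v|_5\le C\eta^2$ on $[0,1]$. Suppose that Eq. (5.1) holds on $[0,\tau_1)$, with $\tau_1>1$. We will improve it, using constants $C$ that depend on neither $\eta$ nor $\tau_1$.

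*High derivatives.* Integrating Eqs. (5.1), (2.8), and (4.1), we get

$$|X-\mathring X|_5+|E_I-\mathring E_I|_4\le C\eta,\qquad |\nu|_5+|\mu|_5\le C\eta^2e^{-\tau}. \tag{5.3}$$

The variables $U$ are smooth functions of $\mu$ and of the derivatives of $(E_I,\nu,\Phi)$ up to second order. Hence $\|V\|_{C^1}\le C\eta$. For small $\eta$, Eq. (4.6) now gives $\|V\|_{H^s}\le C\eta e^{(c_0+1)\tau}$. By Eq. (4.7), on each slab $Z_\tau=[\tau-1,\tau]\times M$,

$$\|v\|_{H^s(Z_\tau)}\le C\eta\,e^{(c_0+1)\tau}. \tag{5.4}$$

*Low derivatives.* By Eq. (5.3), every term $O(\nu)$ satisfies $|O(\nu)|_3\le C\eta^2e^{-\tau}$. Terms quadratic in $v$ are bounded by $C\eta^2e^{-2\beta\tau}$. Since $\delta_1<1$, integration of Eq. (2.6) gives

$$|\kappa|_3\le C\eta^2e^{-\delta_1\tau}.$$

The constraint (2.7) reads $Gv=\frac12d\kappa+O(\nu)$. Equations (2.4), (2.5), and (3.1) thus become

$$v'+2v+F=r_1,\qquad F'=Lv+r_2,\qquad |r_1|_3+|r_2|_1\le C\eta^2e^{-\delta_1\tau}, \tag{5.5}$$

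with $r_2=2\mathcal DGv$. Eliminating $v$, we obtain

$$F''+2F'+LF=r_3\equiv2r_2+r_2'+Lr_1+L'v .$$

The coefficients of $L'$ are bounded by $C|v|_2$, so $|r_3|_0\le C\eta^2e^{-\delta_1\tau}$. The field $Y=e^{\delta\tau}F$ therefore satisfies

$$Y''+2(1-\delta)Y'+(L-\lambda)Y=e^{\delta\tau}r_3 .$$

Consider the energy

$$\mathcal H=\|Y'\|_h^2+\langle Y,(L-\lambda)Y\rangle_h .$$

By Eqs. (3.5) and (5.3), it is equivalent to $\|Y'\|^2+\|Y\|^2_{H^1}$. In $\mathcal H'$, the friction term is negative because $\delta<1$. The time dependence of $L$ and of the inner product contributes at most $C|v|_2\mathcal H$. Hence

$$\mathcal H'\le C\eta\,e^{-\beta\tau}\mathcal H+C\eta^2e^{-(\delta_1-\delta)\tau}\mathcal H^{1/2}.$$

Both coefficients are integrable, and $\mathcal H(0)\le C\eta^4$. Thus $\mathcal H\le C\eta^4$ throughout, and $\|F\|\le C\eta^2e^{-\delta\tau}$. Integrating the first equation in (5.5), we find

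$$\|v\|\le C\eta^2e^{-\delta\tau}. \tag{5.6}$$

This bound includes the components of $v$ along the zero modes.

*Interpolation.* On the four-dimensional slab $Z_\tau$, the space $H^8$ embeds in $C^5$. Equations (5.2), (5.4), and (5.6) give, for $\tau\geq1$,

$$|v|_5\le C\,\|v\|_{L^2(Z_\tau)}^{1-\theta}\,\|v\|_{H^s(Z_\tau)}^{\theta}\le C\eta^{3/2}e^{-\beta\tau}.$$

For small $\eta$, this improves Eq. (5.1) by a factor of two. The continuation criterion of Sec. IV then shows that the solution is global, and that Eqs. (5.1) and (5.3) hold for all $\tau\ge0$.

## VI. THE PERTURBED COSMOLOGICAL MODELS

We can now complete the proof of Theorem 1. For any $D\geq0$, Eq. (2.2) implies

$$a/t\to1,\qquad t\dot a/a\to1,\qquad t^2\ddot a/a\to0,\qquad t^2\rho\to0 .$$

The background therefore tends to $\mathring U$ in every Sobolev norm. Given a small $\eta$, choose $t_1>t_0$ such that the background is within $\eta^2/2$ of $\mathring U$ in $H^s$ at $t_1$, and such that $|a/t-1|\le\eta$ afterwards.

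If $\varepsilon$ is small enough, Sec. IV shows that the perturbed solution reaches $t_1$ and satisfies $\|V\|_{H^s}\le\eta^2$ there. Section V then applies. For $\eta$ small compared with $\zeta$, Eq. (5.3) gives the bound in (i).

By Eq. (5.1), $X$ converges in $C^5$ at the rate $t^{-\beta}$. Its limit is close to $\mathring X$ and is a zero of $F$. By Sec. III, it has the form stated in (ii).

Equation (4.1) shows that $3tH=3+\kappa$, that the shear is the traceless part of $k/t$, and that the vorticity is $-d\nu/(2t)$. The total energy density in the dust frame is

$$t^{-2}\left(\mu+\tfrac12p^2+\tfrac12|d\Phi-p\nu|_h^2\right).$$

The bracket tends to $1$ because $|d\Phi_\infty|^2=2$. This proves (iii).

Now consider a future causal geodesic with affine parameter $r$ and tangent $\mathsf E\,(u+y^Ie_I)$, where $|y|\le1$. It obeys

$$\frac{dt}{dr}=\mathsf E\,(1-\nu_Iy^I),\qquad \frac{d\ln\mathsf E}{d\tau}=-\frac{|y|^2+k_{IJ}y^Iy^J}{1-\nu_Iy^I}. \tag{6.1}$$

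After $t_1$, the energy $\mathsf E$ does not increase, so $dt/dr$ is bounded. The geodesic cannot reach $t=\infty$ at finite $r$, which completes (i).

For a photon, $|y|=1$, and Eq. (6.1) gives $|d\ln(t\mathsf E)/d\tau|\le C(|k|+|\nu|)$. The integral of this bound after $t_1$ is $O(\eta)$. On $[t_0,t_1]$, the product $a\mathsf E$ changes by a factor $1+O(\varepsilon)$, since it is constant in the background. By Liouville's theorem, the blackbody temperature scales like $\mathsf E$ along each ray. This proves (iv), and with it Theorem 1.

The exponent $\beta_*$ is the one dictated by the linearized equations. For $q\in\mathcal K$, the perturbation

$$\delta h=q\,\cos(2\pi z/\ell)\ \mathrm{Re}\;t^{-1+\sqrt{1-4\pi^2/\ell^2}}$$

is transverse and traceless. It solves the linearization of Eqs. (2.4)–(2.7) about the cone, and its amplitude decays exactly as $t^{-\beta_*}$.

When $D>0$, the theorem covers a full neighborhood of freely specifiable data. Choose any $(\bar g,K,\Phi,n\Phi)$ near the background values, and define, with $R$, $\mathrm{div}$, and the norms taken with respect to $\bar g$,

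$$\mathsf e=\tfrac12\left[R+(\mathrm{tr}K)^2-|K|^2-(n\Phi)^2-|d\Phi|^2\right],\qquad \mathsf j=n\Phi\,d\Phi-\mathrm{div}K+d\,\mathrm{tr}K .$$

Then $\mathsf e>|\mathsf j|$, and the constraints are solved by

$$\rho=\frac{\mathsf e^2-|\mathsf j|^2}{\mathsf e},\qquad \bar u=\frac{\mathsf j}{\sqrt{\mathsf e^2-|\mathsf j|^2}} .$$

For example, keep $\bar g$, $K$, and $\Phi$ unperturbed, and let $n\Phi=f$ be a small nonconstant function on $\Sigma$. Then $\bar u=\psi(f)\,dz$ for a function $\psi$ with nonzero derivative at the origin. Hence $d\alpha\ne0$ wherever $df\neq0$.

We thus obtain exact solutions that rotate and expand forever, with a CMB as nearly isotropic as desired. Unlike the approximate rotating solutions of Ref. [3], they have some shear. This is unavoidable, because shear-free dust cannot both rotate and expand [18].

## VII. THE FRIEDMANN INEQUALITY

We now drop all smallness assumptions. Let $M$ be any closed, connected, oriented three-manifold without nonseparating spheres, and let $\Phi$ take values in a circle.

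Let $\|\Phi\|_{\rm Th}$ be the length of that circle times the Thurston norm of the homology class of a level surface of $\Phi$. This norm is the least value of $-\chi$ among embedded representatives of the class, with spherical components discarded [19]. We assume that $\|\Phi\|_{\rm Th}>0$, and define

$$a^3=\frac{\sqrt2\ \mathrm{Vol}(M,\bar g)}{\pi\,\|\Phi\|_{\rm Th}} .$$

For the solution (2.2), we have $\|\Phi\|_{\rm Th}=\sqrt2\,\ell\,|\chi(\Sigma)|$ and $\mathrm{Vol}=\pi\ell a^3|\chi(\Sigma)|$, so $a$ is the scale factor. Put $H=\frac13\mathrm{tr}K$, which need not be constant. Let $\varrho$ be the energy density, relative to the unit normal, of all matter other than $\Phi$. It may include dust, radiation, and a cosmological constant.

**Theorem 2.** *All such initial data satisfy*

$$\max_M\left(H^2-\tfrac13\varrho\right)\ \ge\ \frac1{a^2}. \tag{7.1}$$

*Equality requires that $K=H\bar g$, that $n\Phi=0$, that $H^2-\varrho/3$ be constant, and that $(\bar g,d\Phi)$ be locally isometric to $(a^2\gamma,d\mathring\Phi)$. It is attained by every slice of the solution (2.2), for all $D$ and $A$.*

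The last statement is the Friedmann equation in (2.2). For the rest, we use the following result of Stern [14]. For any metric on $M$, the harmonic one-form $\vartheta$ in the class of $d\Phi$ satisfies

$$4\pi\|\Phi\|_{\rm Th}\le-\int\left(R\,|\vartheta|+\frac{|\nabla\vartheta|^2}{|\vartheta|}\right)dV. \tag{7.2}$$

Call $m$ the left side of Eq. (7.1). The Hamiltonian constraint reads

$$R=|d\Phi|^2-6m+Z,\qquad Z=|K-H\bar g|^2+(n\Phi)^2+6\left(m-H^2+\tfrac13\varrho\right)\ge0 .$$

By Eq. (7.2), $R$ is negative somewhere, so $m>0$. We rescale the data to make $m=1$.

The harmonic form does not compare well with $d\Phi$ in this constraint. We use instead a regularized 3-harmonic form, in the spirit of the $p$-harmonic proofs of mass inequalities [20]. For $\epsilon>0$, let $\vartheta$ minimize $\int W^3dV$ in the class of $d\Phi$, where $W=(|\vartheta|^2+\epsilon)^{1/2}$. The minimizer is smooth [21] and satisfies $\mathrm{div}(W\vartheta)=0$. It is therefore harmonic for the metric $W^2\bar g$.

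Applying Eq. (7.2) to that metric and dropping the gradient term, we get

$$4\pi\|\Phi\|_{\rm Th}\le-\int|\vartheta|\left(R-4\frac{\Delta W}{W}+2\frac{|dW|^2}{W^2}\right)dV\le-\int R\,|\vartheta|\,dV .$$

The second inequality follows by integration by parts, since $|\vartheta|/W$ and $W$ are both increasing Lipschitz functions of $|\vartheta|$.

The form $d\Phi-\vartheta$ is exact, and so it is orthogonal to $W\vartheta$. Together with $W-\sqrt\epsilon\le|\vartheta|\le W$, this gives

$$\int|\vartheta|\,|d\Phi|^2\,dV\ge\int\left(|\vartheta|^3+|\vartheta|\,|d\Phi-\vartheta|^2\right)dV-\sqrt\epsilon\,\|d\Phi\|^2 .$$

Finally, we use the identity $6y-y^3=4\sqrt2-(y-\sqrt2)^2(y+2\sqrt2)$ to obtain

$$4\sqrt2\,\mathrm{Vol}-4\pi\|\Phi\|_{\rm Th}+\sqrt\epsilon\,\|d\Phi\|^2\ \ge\int\left[\big(|\vartheta|-\sqrt2\big)^2\big(|\vartheta|+2\sqrt2\big)+|\vartheta|\,|d\Phi-\vartheta|^2+Z|\vartheta|\right]dV .$$

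Letting $\epsilon\to0$ gives $a\ge1$, which is Eq. (7.1).

If equality holds, each of the three nonnegative terms has an integral that tends to zero. Then $|\vartheta|\to\sqrt2$ in $L^3$, and $\vartheta\to d\Phi$ in measure and hence in $L^2$. It follows that $|d\Phi|^2=2$, $Z=0$, and $R=-4$.

Passing to the limit in $\mathrm{div}(W\vartheta)=0$ shows that $d\Phi$ is harmonic. Equation (7.2), applied to $d\Phi$ itself, then forces $\nabla d\Phi=0$. The metric is thus locally the product of a line and a surface of curvature $-2$, which completes the proof.

## VIII. CONCLUSIONS

The balance between curvature and scalar stress found in Ref. [3] requires neither homogeneity nor fine tuning. With dust and compact sections, the shear-free family attracts an open set of initial data of the full Einstein equations. The curvature of these universes stays anisotropic, while their shear decays, their relative energy density tends to $1/3$, and their CMB remains almost isotropic. The same geometry is the unique case of equality in a Friedmann inequality that holds for data of any size.

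The stability theorem does not include the gravitational field of the radiation. A radiation perfect fluid develops shocks from arbitrarily small perturbations on a flat, linearly expanding background [22], so we do not expect smooth global stability for that description of the CMB. We have proved neither stability nor instability in that case, and self-gravitating collisionless radiation remains to be treated. Compactness is also essential to our argument, since the spectral gap (3.2) closes as $\ell\to\infty$.

## APPENDIX

We determine here the kernel and the gap of $\mathring L$. Since $d\mathring\Phi$ is parallel and $|d\mathring\Phi|^2=2$,

$$\mathring L(k,p)=\big((\Delta_L+4)k,\ (-\Delta+4)p\big).$$

Decompose

$$k=f_1\,dz^2+f_2\,\sigma+(\xi\otimes dz+dz\otimes\xi)+q,$$

where $\xi$ and $q$ are tangent to $\Sigma$ and $q$ is traceless. This splitting is parallel and is preserved by $\Delta_L$. The operator $\Delta_L$ acts on $f_1$ and $f_2$ as $-\Delta$, and on $\xi$ as the Hodge Laplacian. These operators are nonnegative, so $\mathring L\ge4$ on those components and on $p$.

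On $q$, the curvature terms of $\Delta_L$ equal four times the Gauss curvature. Hence

$$\mathring L=-\partial_z^2+L_\Sigma,\qquad L_\Sigma=-\Delta_\sigma-4 .$$

Let $\mathcal T\xi$ be the traceless symmetrized derivative of a one-form on $\Sigma$, whose adjoint is $\mathcal T^*=-\mathrm{div}_\sigma$. The Ricci identity for curvature $-2$ gives

$$2\mathcal T\mathcal T^*=L_\Sigma,\qquad 2\mathcal T^*\mathcal T=-\Delta_\sigma+2=\Delta_{\rm Hodge}+4 .$$

These two operators have the same nonzero eigenvalues. Therefore $L_\Sigma$ vanishes exactly on the transverse traceless tensors, and it is at least $4$ on their orthogonal complement. A Fourier expansion in $z$ adds $(2\pi j/\ell)^2$, with $j\in\mathbb Z$, to each eigenvalue. This yields the kernel $\mathcal K$ and the bound (3.2).
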